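\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmBHV}{Theorem BHV}
\newtheorem*{thmW}{Theorem W}
\newtheorem*{lemKM}{Lemma KM}
\newtheorem*{lemC}{Cassels' Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\ve}{\varepsilon}
\newcommand{\bg}{\boldsymbol\gamma}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{\bf Duffin--Schaeffer for moving rational shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beresnevich, Hauke and Velani proved a Duffin--Schaeffer theorem for each fixed rational shift. We extend it to rational shifts $A_q/B_q$ that vary arbitrarily with $q$, and we keep their coprimality condition on the numerators. The only cost is a weight $\exp(-\kappa\sqrt{\log B_q})$ in the divergent series, where $\kappa>0$ is as small as we please. In particular, this replaces the eighth power in their theorem on irrational shifts by a function growing more slowly than every power. We also determine exactly when the weight can be dropped: the unweighted series suffices for all sequences of shifts taken from a given set if and only if that set is finite modulo one. Without a weight, the conclusion can fail even for shifts that decrease monotonically to zero.
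\end{abstract}

\section{Introduction}

Given a function $\psi:\N\to\R_{\ge0}$ and a sequence $\bg=(\gamma_q)_{q\in\N}$ of real \emph{shifts}, let
$$
W(\psi,\bg):=\{x\in\R/\Z:\ \|qx-\gamma_q\|<\psi(q)\text{ for infinitely many }q\in\N\},
$$
where $\|\cdot\|$ is the distance to the nearest integer. Problems of Duffin--Schaeffer type ask whether this set, or a version of it with restricted numerators, has full measure as soon as
\begin{equation}\label{DS}
\sum_{q=1}^\infty\frac{\varphi(q)\psi(q)}{q}=\infty .
\end{equation}
No monotonicity of $\psi$ is assumed.

\subsection{Notation}

Lebesgue measure on $\R/\Z$ is denoted by $\mu$. We write $(q,r)$ and $[q,r]$ for the greatest common divisor and least common multiple, $\omega(q)$ for the number of distinct prime factors, and $\Log x:=\max\{1,\log x\}$. The letter $p$ without a subscript is always a prime. Implied constants are absolute unless we indicate otherwise.

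\subsection{Background}

For $\gamma_q=0$, Koukoulopoulos and Maynard \cite{KM} showed that \eqref{DS} gives full measure, even with reduced fractions. Beresnevich, Hauke and Velani carried this over to rational shifts, with a coprimality condition adapted to the shift.

\begin{thmBHV}[{\cite[Theorem 14]{BHV}}]
Let $A$ and $B\ge1$ be coprime integers. If \eqref{DS} holds, then for almost every $x$ there are infinitely many $q\in\N$, $a\in\Z$ with $|qx-a-A/B|\le\psi(q)$ and $(A+aB,q)=1$.
\end{thmBHV}

Their method needs the terms of \eqref{DS} attached to the shift $A/B$ to add up to at least $B^8$. This requirement reappears in their result for irrational shifts \cite[Theorem 13]{BHV}, and they remark that it can probably be weakened. The ordinary condition $(a,q)=1$ cannot be used instead of theirs, as was shown by Hauke-Treuer, Maynard and Pollington \cite{HMP} and by He and Liao \cite{HL}. With unrestricted numerators, every fixed shift is covered by a recent preprint of OpenAI.

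\begin{thmW}[\cite{OAI}]
If $\bg$ is constant and \eqref{DS} holds, then $\mu(W(\psi,\bg))=1$.
\end{thmW}

Less is known when the shift depends on $q$. Hauke and Ram\'irez \cite{HR} proved the Duffin--Schaeffer conjecture with moving shifts in dimensions three and higher. In dimension one they disproved the version with $(a,q)=1$, listed the version with coprimality adapted to the shift as open, and asked whether \eqref{DS} always gives $\mu(W(\psi,\bg))=1$. For monotonic $\psi$, Michaud and Ram\'irez \cite{MR} obtained full measure under extra divergence, and also for shifts taking finitely many values. We are concerned with the following.

\medskip
\textbf{Question:} \emph{How far can the shift in Theorem BHV be allowed to move, and at what cost?}

\section{New results}

\subsection{Duffin--Schaeffer for moving rational shifts}

Fix any $\kappa>0$ and put
$$
h(B):=\exp\big(\kappa\sqrt{\log B}\,\big).
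$$

\begin{theorem}\label{T1}
For each $q\in\N$ let $A_q$ and $B_q\ge1$ be coprime integers. Let $\psi:\N\to\R_{\ge0}$ satisfy
\begin{equation}\label{DSh}
\sum_{q=1}^\infty\frac{\varphi(q)\psi(q)}{q\,h(B_q)}=\infty .
\end{equation}
Let $\gamma_q=A_q/B_q$ or, more generally, let $|\gamma_q-A_q/B_q|\le C\psi(q)$ whenever $\psi(q)>0$, where $C$ is a constant. Then for almost every $x$ there are infinitely many $q\in\N$ such that
\begin{equation}\label{sol}
|qx-a-\gamma_q|<\psi(q)\qquad\text{and}\qquad(A_q+aB_q,q)=1
\end{equation}
for some $a\in\Z$.
\end{theorem}

Theorem BHV is the case of constant $A_q/B_q$. In Theorem~\ref{T1} the fractions may all be different, and $B_q$ need not be related to $q$ in any way. The proof uses neither Theorem BHV nor Theorem W. Choosing the fractions to be convergents gives at once the following statement.

\begin{corollary}\label{C1}
Let $\gamma\in\R$ have convergents $p_k/q_k$. Let $\cS_k\subset\N$ be disjoint finite sets with $|\gamma-p_k/q_k|\le\psi(q)$ for $q\in\cS_k$, and suppose that
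$$
\sum_k\frac1{h(q_k)}\sum_{q\in\cS_k}\frac{\varphi(q)\psi(q)}q=\infty .
$$
Then for almost every $x$ there are infinitely many $k$ such that $|qx-a-\gamma|<\psi(q)$ and $(p_k+aq_k,q)=1$ for some $q\in\cS_k$ and $a\in\Z$.
\end{corollary}

In \cite[Theorem 13]{BHV} the inner sum must be at least $q_k^8$ infinitely often, and there is a further hypothesis on the large values of $\psi$. Theorem~\ref{T1} also applies to arbitrary real shifts.

\begin{corollary}\label{C2}
We have $\mu(W(\psi,\bg))=1$ for every real sequence $\bg$, provided that
$$
\sum_{q:\,\psi(q)>0}\frac{\varphi(q)\psi(q)}q\exp\Big(-\kappa\sqrt{\Log(1/\psi(q))}\Big)=\infty .
$$
\end{corollary}

\begin{proof}
Within $\psi(q)$ of $\gamma_q$ there is a fraction with $B_q\le\lceil1/\psi(q)\rceil$, so that $\log B_q\le2\Log(1/\psi(q))$. Apply Theorem~\ref{T1} with $\kappa/2$ in place of $\kappa$.
\end{proof}

\subsection{When the weight can be dropped}

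One would like to have Theorem~\ref{T1} with $h=1$, at least for thin sets of shifts or with unrestricted numerators. The next result decides this for every set of shifts.

\begin{theorem}\label{T2}
For a non-empty set $\Gamma\subset\R$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] $\Gamma$ is finite modulo $1$.
\item[\rm(ii)] $\mu(W(\psi,\bg))=1$ for every sequence $\bg$ in $\Gamma$ and every $\psi$ satisfying \eqref{DS}.
\end{itemize}
If {\rm(i)} fails, there are such $\bg$ and $\psi$ with $\mu(W(\psi,\bg))=0$. If $\Gamma\subset\Q$, the equivalence remains true when the solutions are required to satisfy \eqref{sol} with $A_q/B_q=\gamma_q$.
\end{theorem}

The new implication is (ii)$\Rightarrow$(i). It contains a negative answer to \cite[Question 1]{HR}. The converse follows from Theorem~\ref{T1} when $\Gamma\subset\Q$ and from Theorem W in general. This is our only use of Theorem W.

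Restricting the way in which the shift moves does not help either.

\begin{theorem}\label{T3}
There exist $\psi$ and $\bg$ satisfying \eqref{DS} and $\mu(W(\psi,\bg))=0$, together with any one of the following requirements.
\begin{itemize}
\item[\rm(a)] $|\gamma_q-\beta_q|\le Z(q)\psi(q)$ for all $q$, where the real sequence $(\beta_q)$ and the positive function $Z(q)\to\infty$ are prescribed.
\item[\rm(b)] $\bg$ is non-increasing and converges to a prescribed $\beta\in\R$.
\item[\rm(c)] $\gamma_q=A_q/B_q\in\Q$ and $\sum_q\varphi(q)\psi(q)/\big(q\,g(\Log\Log B_q)\big)=\infty$, where $g\ge1$ is a prescribed non-decreasing function with $g(t)=o(\sqrt t)$.
\end{itemize}
\end{theorem}

By (a), the tolerance $C\psi(q)$ in Theorem~\ref{T1} is best possible, already for $A_q/B_q=0$.

\begin{rem}\label{R1}
We do not determine the optimal weight. Part (c) gives a lower bound for it when the numerators are unrestricted. With the coprimality condition, Theorem~\ref{T1} fails for every non-decreasing $h\ge1$ with $\sum_B1/(Bh(B))=\infty$, and so for $h=\Log$. This is seen by a variant of the classical example of Duffin and Schaeffer; compare \cite[Theorem 2]{HR}.

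Let $N=\prod_{p\le z}p$ and $\delta>0$. For squarefree $B\le z$ put $q=N/B$, $\gamma_q=A_q/B_q=1/B$ and $\psi(q)=\delta q/\varphi(N)$. Every solution $x$ of \eqref{sol} is within $\delta/\varphi(N)$ of a reduced fraction with denominator $N$, so the solutions have measure at most $2\delta$. These $q$ contribute $\delta\sum_B1/(\varphi(B)h(B))$ to \eqref{DSh}, and this tends to infinity with $z$. Now take $\delta=2^{-n}$ and rapidly increasing $z=z_n$.
\end{rem}

\section{Proof of Theorem \ref{T1}}

\subsection{Auxiliary statements}

Full measure will come from the following Borel--Cantelli lemma. The weak compactness argument is in the spirit of R\'enyi \cite{Re}.

\begin{lemma}\label{BC}
Let $E_i$ be events in a probability space $(X,\mathcal A,\mu)$. Let $F_k\ge0$ be functions, bounded in $L^2(\mu)$, such that $\int F_k=1$ and $F_k=0$ outside $\bigcup_{i\ge k}E_i$. Then
$$
\mu\Big(\limsup_{i\to\infty}E_i\Big)\ge\frac1K,\qquad\text{where}\quad K:=\liminf_{j\to\infty}\,\limsup_{k\to\infty}\int F_jF_k .
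$$
\end{lemma}

\begin{proof}
Pass to a subsequence which attains the lower limit and converges weakly to some $F$. Along it $\int F_jF\le K+o(1)$, and hence $\int F^2\le K$. Also $\int F=1$, and $F=0$ almost everywhere outside $\limsup E_i$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{rem}
Take $F_k$ to be normalised sums of indicators. It follows that hypothesis {\bf(M1)} in \cite[Theorems 1 and 2]{BHV}, which concerns unions of events, can be replaced by a pairwise one: for all $j$ and $\delta>0$, $\mu(E_j\cap E_i)\le(1+\delta)\mu(E_j)\mu(E_i)$ once $i$ is large.
\end{rem}

We quote two known results. Put $L_t(q,r):=\sum1/p$, summed over the primes $p\ge t$ dividing $qr/(q,r)^2$.

\begin{lemC}[{\cite[Lemma 9]{Ca}, in the form of \cite[Lemma 3]{BHV}}]
Let $I_j$ be intervals whose lengths tend to zero, and let $U_j\subset I_j$ be measurable with $\mu(U_j)\ge c\,\mu(I_j)$ for a fixed $c>0$. Then $\limsup U_j$ and $\limsup I_j$ have equal measure.
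\end{lemC}

\begin{lemKM}[{\cite[Proposition 5.4]{KM}}]
Let $\theta:\N\to[0,\frac12]$ be finitely supported, with $1\le\sum_q\varphi(q)\theta(q)/q\le2$. For $t\ge1$,
$$
\sum_{\substack{[q,r]\max\{\theta(q)/q,\,\theta(r)/r\}\le t\\ L_t(q,r)\ge10}}\frac{\varphi(q)\theta(q)}q\,\frac{\varphi(r)\theta(r)}r\ll\frac1t .
$$
\end{lemKM}

The conclusion of Lemma KM also holds if $\theta>\frac12$ on its support. In that case the first condition of summation forces $q/(q,r)<2t$ and $r/(q,r)<2t$. Then $L_t(q,r)\le2$, and the sum is empty.

The size of $h$ comes from the next two estimates, which are proved in \S\ref{sGCD}.

\begin{proposition}\label{PG}
Let $\psi,\theta:\N\to\R_{\ge0}$ be finitely supported, and put
$$
Y:=\sum_{v,w}\frac{\varphi(v)\psi(v)}v\,\frac{\varphi(w)\theta(w)}w .
$$
Let $T$ be the same sum restricted to the pairs with $\max\{w\psi(v),v\theta(w)\}\le(v,w)$. Then for every $\eta>0$,
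$$
T\ll_\eta Y^{1/2}\exp\big(\eta\sqrt{\Log Y}\big).
$$
\end{proposition}

\begin{lemma}\label{LG}
For every finitely supported sequence $x_B\ge0$,
$$
\sum_{B,B'}\frac{\varphi((B,B'))\,x_Bx_{B'}}{\sqrt{\varphi(B)\varphi(B')h(B)h(B')}}\ll_\kappa\sum_Bx_B^2 .
$$
\end{lemma}

Call $a\in\Z$ \emph{admissible} for $q$ if $(A_q+aB_q,q)=1$. This excludes one residue class modulo each prime $p\mid q$ with $p\nmid B_q$, and nothing else. By inclusion--exclusion, the number of admissible integers in an interval $J$ is
\begin{equation}\label{count}
\rho_q|J|+O(2^{\omega(q)}),\qquad\text{where}\quad\rho_q:=\prod_{p\mid q,\ p\nmid B_q}\Big(1-\frac1p\Big)\ge\frac{\varphi(q)}q .
\end{equation}
When $\psi(q)>0$, define
$$
g_q(x):=\frac{\#\{a\text{ admissible}:|qx-a-A_q/B_q|<\psi(q)\}}{2\rho_q\psi(q)},\qquad
\lambda_q:=\frac{\varphi(q)\psi(q)}q,\qquad\nu_q:=\frac{\lambda_q}{h(B_q)} .
$$
Then $g_q$ is a step function on $\R/\Z$ with integral $1$.

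\begin{proposition}\label{PM}
Let $\cS$ be a finite subset of the support of $\psi$ with $1\le\sum_{q\in\cS}\nu_q\le2$. Suppose that $\psi(q)/h(B_q)$ is either at most $\frac12$ throughout $\cS$, or greater than $\frac12$ throughout $\cS$. Then
$$
\sum_{q,r\in\cS}\nu_q\nu_r\int g_qg_r\ll_\kappa1 .
$$
\end{proposition}

\subsection{Proof of Theorem \ref{T1} modulo Proposition \ref{PM}}

Note that $2^{\omega(q)}=o(\varphi(q))$. If $\psi(q)/q\not\to0$, then \eqref{count} shows that \eqref{sol} is soluble for every $x$ for infinitely many $q$. So suppose that $\psi(q)/q\to0$. The intervals of radius $\psi(q)/q$ about $(a+\gamma_q)/q$ and about $(a+A_q/B_q)/q$ both lie in the interval of radius $(C+1)\psi(q)/q$ about the latter point. By Cassels' Lemma we may therefore assume that $\gamma_q=A_q/B_q$.

We are now free to decrease $\psi$, as long as \eqref{DSh} persists. Thus we may assume that $\nu_q\le1$, and that one of the two alternatives in Proposition~\ref{PM} holds on the whole support of $\psi$. Choose finite subsets $\cS_k$ of the support with $\min\cS_k\ge k$ and $1\le\sum_{q\in\cS_k}\nu_q\le2$, and put
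$$
F_k:=\sum_{q\in\cS_k}\nu_qg_q\Big/\sum_{q\in\cS_k}\nu_q .
$$
These functions are bounded in $L^2$ by Proposition~\ref{PM}.

For an arc $I$, the integral $\int_Ig_q$ is an average, over translates of $I$, of the proportion of admissible points $(a+A_q/B_q)/q$ lying in the translate. By \eqref{count} it tends to $\mu(I)$ as $q\to\infty$. Since $F_j$ is a step function, $\int F_jF_k\to1$ as $k\to\infty$ for each $j$. Lemma~\ref{BC} completes the proof.\qed

\subsection{Overlap estimates}

We follow the counting method of Pollington and Vaughan \cite{PV}, as do \cite{BHV,HR}. Here the excluded residue classes for $q$ and for $r$ are unrelated, and different denominators can produce the same point.

Fix $q$ and $r$ in the support of $\psi$, possibly equal, and write $A/B$ and $A'/B'$ for their shifts. Put
$$
H:=2BB',\qquad D:=[q,r]\max\Big\{\frac{\psi(q)}q,\frac{\psi(r)}r\Big\},\qquad
\Pi(y):=\prod_{\substack{p\mid qr/(q,r)^2\\p>y}}\Big(1+\frac1p\Big).
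$$
For admissible $a$ and $a'$, let $J_a\subset\R$ be the interval with centre $(a+A/B)/q$ and radius $\psi(q)/q$, and let $J'_{a'}$ be its analogue for $r$. Then
\begin{equation}\label{unfold}
\int g_qg_r=\frac1{4\rho_q\rho_r\psi(q)\psi(r)}\sum_{a,a'}|J_a\cap J'_{a'}|,
\end{equation}
where the pair $a,a'$ is identified with $a+q,a'+r$. Write this as $I_0+I_1$, where $I_0$ comes from the intervals with equal centres and $I_1$ from the others.

\begin{lemma}\label{L0}
We have $I_0=0$ unless $qB=rB'$. In that case
$$
\sqrt{\lambda_q\lambda_r}\;I_0\le\frac{\varphi((B,B'))}{\sqrt{\varphi(B)\varphi(B')}} .
$$
\end{lemma}

\begin{proof}
The centre $(A+aB)/(qB)$ is in lowest terms, which gives the first claim. Suppose that $N=qB=rB'$. The numerator of a common centre is a unit modulo $N$ in a prescribed class modulo $[B,B']$. So there are at most $\varphi(N)/\varphi([B,B'])$ common centres modulo $1$. Each intersection has length at most $2(\psi(q)\psi(r)/qr)^{1/2}$. As $\lambda_q\le\rho_q\psi(q)$, we get
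$$
\sqrt{\lambda_q\lambda_r}\;I_0\le\frac{\varphi(N)}{\varphi([B,B'])\sqrt{q\rho_q\,r\rho_r}} .
$$
Finally, $q\rho_q=\varphi(N)/\varphi(B)$, $r\rho_r=\varphi(N)/\varphi(B')$ and $\varphi([B,B'])\varphi((B,B'))=\varphi(B)\varphi(B')$.
\end{proof}

\begin{lemma}\label{L1}
We have
$$
I_1\ll\begin{cases}0&\text{if }D\le1/H,\\ D^{-1}(\Log H)^2\,\Pi(1)&\text{if }1/H<D<\Log H,\\ \Pi(D)&\text{if }D\ge\Log H.\end{cases}
$$
\end{lemma}

\begin{proof}
Write $d=(q,r)$, $q=dm$ and $r=dm'$. Sort the pairs in \eqref{unfold} by $c=am'-a'm$. The two centres differ by $\ell(c)/(BB'[q,r])$, where
\begin{equation}\label{ell}
\ell(c):=BB'c+m'AB'-mA'B=m'B'(A+aB)-mB(A'+a'B').
\end{equation}
Only those $c$ with $0<|\ell(c)|<DH$ contribute to $I_1$. They lie in an interval of length $4D$, and there are none if $D\le1/H$.

Before admissibility is imposed, each $c$ arises from $d$ pairs, namely $a=a_0+jm$, $a'=a_0'+jm'$ with $j$ modulo $d$. For $p\mid qr$, let $e_p(c)$ be the proportion of $j$ that meet the conditions at $p$, divided by the factor at $p$ of $\rho_q\rho_r$. These conditions depend only on $j$ modulo $p$ if $p\mid d$, and do not depend on $j$ otherwise. Hence there are $d\rho_q\rho_r\prod_pe_p(c)$ admissible pairs. Each intersection has length at most $2\min\{\psi(q)/q,\psi(r)/r\}$, so
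$$
I_1\le\frac1{2D}\sum_{0<|\ell(c)|<DH}\ \prod_{p\mid qr}e_p(c).
$$

\noindent\textbf{Case 1:} $p\mid mm'$. By symmetry let $p\mid m$. A condition on $a'$ is present only if $p\mid d$ and $p\nmid B'$. It then holds for a proportion $1-1/p$ of the $j$, which cancels the factor of $\rho_r$. Also $am'\equiv c\pmod p$. Thus $e_p(c)=1$ if $p\mid B$. If $p\nmid B$, then $e_p(c)$ vanishes on one class of $c$ modulo $p$ and equals $(1-1/p)^{-1}$ elsewhere.

\smallskip
\noindent\textbf{Case 2:} $p\mid d$ and $p\nmid mm'$. If $p\mid BB'$, at most one condition is present and $e_p(c)=1$. Otherwise each of the two conditions excludes one class of $j$. If the classes differ, then $e_p(c)\le1$. If they agree, then $e_p(c)=(1-1/p)^{-1}$, and $p\mid\ell(c)$ by \eqref{ell}.

\smallskip
So there is a set $\cP$ of primes dividing $mm'$ such that
\begin{equation}\label{I1}
I_1\ll\frac1D\prod_{p\in\cP}\Big(1-\frac1p\Big)^{-1}\sideset{}{^*}\sum_{0<|\ell(c)|<DH}\ \prod_{\substack{p\mid\ell(c)\\p\nmid mm'BB'}}\Big(1+\frac1p\Big),
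\end{equation}
where the star means that $c$ avoids one class modulo each $p\in\cP$. If $D<\Log H$, the sum has $O(\Log H)$ terms, each of size $O(\Log H)$. This gives the second bound.

Now let $D\ge\Log H$. Then $\log|\ell(c)|\le2D$, so the primes $p>D$ contribute a bounded factor to the last product in \eqref{I1}. The rest of that product is $\sum_{f\mid\ell(c)}1/f$, where $f$ runs over the divisors of $\prod_{p\le D}p$ that are coprime to $mm'BB'$. For such an $f$, the condition $f\mid\ell(c)$ places $c$ in one class modulo $f$.

If $f\le\sqrt D$, the standard upper bound sieve \cite[\S3.2]{MV} and Mertens' theorem show that this class contains
$$
\ll\frac Df\prod_{p\in\cP,\ p\le D}\Big(1-\frac1p\Big)
$$
of the values $c$ in \eqref{I1}. The terms with $f>\sqrt D$ contribute at most
$$
\sum_{f>\sqrt D}\frac1f\Big(\frac{4D}f+1\Big)\ll\sqrt D+\Log D\ll D\prod_{p\le D}\Big(1-\frac1p\Big).
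$$
The starred sum is therefore $\ll D\prod_{p\in\cP,\,p\le D}(1-1/p)$, and $I_1\ll\Pi(D)$ follows.
\end{proof}

\subsection{Second moment bounds: proof of Proposition \ref{PM}}

In this subsection implied constants may depend on $\kappa$.

\smallskip
\noindent\emph{Equal centres.} Group the elements of $\cS$ by the value of $qB_q$. By Lemma~\ref{L0}, only pairs within one group have $I_0\ne0$. In each group $B_q$ determines $q$, so we may apply Lemma~\ref{LG} with $x_{B_q}=\sqrt{\nu_q}$. Summing over the groups gives $\sum_{q,r}\nu_q\nu_rI_0\ll\sum_q\nu_q\le2$.

\smallskip
To treat $I_1$, let $t(q,r)$ be the largest $t\in\{1,2,4,\dots\}$ with $L_t(q,r)\ge10$, and let $t(q,r)=\frac12$ if there is none. Writing $t=t(q,r)$, we have $L_{2t}(q,r)<10$. By Mertens' theorem, $\Pi(1)\ll\Log t$, and $\Pi(D)\ll1$ if $t\le D$. Apply Lemma KM, or the observation following it, to $\theta(q)=\psi(q)/h(B_q)$ on $\cS$. Since $\theta\le\psi$, we obtain
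\begin{equation}\label{KMuse}
\sum_{t(q,r)=t,\ D\le t}\nu_q\nu_r\ll\frac1t\qquad(t=1,2,4,\dots).
\end{equation}

\noindent\emph{Pairs with $D\ge\Log H$.} Here $I_1\ll\Pi(D)$. The pairs with $t\le D$ contribute $O(1)$. By \eqref{KMuse}, the others contribute $\ll\sum_tt^{-1}\Log t\ll1$, the sum being over powers of two.

\smallskip
\noindent\emph{Pairs with $1/H<D<\Log H$ and $t\ge H^4$.} Here $D\le t$ and $I_1\ll H(\Log H)^2\Log t\ll\sqrt t\,\Log t$. By \eqref{KMuse} the contribution is again $O(1)$.

\smallskip
\noindent\emph{Pairs with $1/H<D<\Log H$ and $t<H^4$.} Here $I_1\ll(\Log H)^3/D$. For $i\ge0$ let
$$
\cS^{(i)}:=\{q\in\cS:2^i\le B_q<2^{i+1}\},\qquad\Psi_i:=\sum_{q\in\cS^{(i)}}\lambda_q\le2h(2^{i+1})\ll h(2^i).
$$
Consider $q\in\cS^{(i)}$ and $r\in\cS^{(j)}$, and put $k=i+j+3$. Then $H<2^k$, so $D$ lies in one of $O(k)$ dyadic ranges $(\Delta/2,\Delta]$ with $\Delta>2^{-k}$. Apply Proposition~\ref{PG} to the restrictions of $\psi/\Delta$ to $\cS^{(i)}$ and to $\cS^{(j)}$. The condition defining $T$ becomes $D\le\Delta$, and $Y=\Psi_i\Psi_j/\Delta^2$ satisfies $\Log Y\ll k$. Hence, for any $\eta>0$,
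$$
\sum_{\substack{q\in\cS^{(i)},\ r\in\cS^{(j)}\\ \Delta/2<D\le\Delta}}\frac{\lambda_q\lambda_r}D\le2\Delta T\ll_\eta\sqrt{\Psi_i\Psi_j}\;e^{\eta\sqrt k}.
$$
The total contribution of these pairs is therefore
$$
\ll_\eta\sum_{i,j\ge0}\frac{k^4e^{\eta\sqrt k}}{\sqrt{h(2^i)h(2^j)}}\le\sum_{i,j\ge0}k^4\exp\Big(\eta\sqrt k-\frac\kappa2\sqrt{(i+j)\log2}\Big).
$$
This converges for $\eta=\kappa/4$. All remaining pairs have $I_1=0$, so the proof is complete.\qed

\subsection{Proofs of Proposition \ref{PG} and Lemma \ref{LG}}\label{sGCD}

The bound $T\ll_\ve Y^{1/2+\ve}$ is due to Hauke, Vazquez and Walker \cite{HVW}, who build on \cite{KM} and on Green and Walker \cite{GW}. We use their minimal counterexample argument for the large primes, and estimate the loss at each small prime closely enough to control the dependence on $\ve$.

\begin{proof}[Proof of Proposition \ref{PG}]
Let $0<\ve\le\frac1{10}$ and $s=\frac12+\ve$. For a finite set $P$ of primes, let $K(P)$ be the supremum of $T/Y^s$ over non-zero $\psi,\theta$ supported on integers composed of primes in $P$. We shall show that, uniformly in $P$,
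\begin{equation}\label{KP}
K(P)\le\exp(o(1/\ve))\qquad\text{as }\ve\to0 .
\end{equation}
For large $Y$ the proposition then follows on taking $\ve=\eta/(2\sqrt{\log Y})$. For bounded $Y$ it follows from $T\le Y$. Note that $K(\emptyset)\le1$, since for $P=\emptyset$ either $T=0$ or $T=Y\le1$.

\smallskip
\noindent\textbf{Step 1: removing one prime.} Let $p\in P$. Let $x_i$ be the proportion of $\sum_v\varphi(v)\psi(v)/v$ coming from $p^i\,\|\,v$, and define $y_j$ similarly for $\theta$. Let $T_{ij}$ be the part of $T$ with $p^i\,\|\,v$ and $p^j\,\|\,w$. On integers coprime to $p$ define
$$
\tilde\psi(v)=p^{j-\min\{i,j\}}\psi(p^iv),\qquad\tilde\theta(w)=p^{i-\min\{i,j\}}\theta(p^jw).
$$
The associated sums $\tilde T,\tilde Y$ satisfy $T_{ij}=\tau\tilde T$ and $x_iy_jY=\tau\tilde Y$, where
$$
\tau=p^{-|i-j|}\,\frac{\varphi(p^i)\varphi(p^j)}{p^{i+j}}\le p^{-|i-j|}.
$$
With $\zeta:=p^{s-1}\le2^{-2/5}$, it follows that
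\begin{equation}\label{Tij}
T_{ij}\le K(P\setminus\{p\})\,Y^s\,(x_iy_j)^s\zeta^{|i-j|}.
\end{equation}

Put $z_i=(x_i+y_i)/2$, and let $z_k=1-\xi$ be the largest of these numbers. For $i\ne k$ we have $z_i\le\min\{\xi,\frac12\}$. Hence
$$
\sum_i(x_iy_i)^s\le\sum_iz_i^{1+2\ve}\le1-\xi+\xi\min\{\xi,\tfrac12\}^{2\ve}.
$$
Moreover $(x_iy_j)^s\le4z_i^sz_j^s$, while $\sum_iz_i^{2s}\le1$ and $\sum_{i\ne k}z_i^{2s}\le\xi^{2s}$. Applying the Cauchy--Schwarz inequality for each fixed value of $i-j$, we get
\begin{gather}
\sum_{i,j}(x_iy_j)^s\zeta^{|i-j|}\le1-\xi\big(1-\min\{\xi,\tfrac12\}^{2\ve}\big)+O(\zeta\xi^s),\label{loc}\\
\sum_{i\ne k,\ j\ne k}(x_iy_j)^s\zeta^{|i-j|}\ll\xi^{2s}.\label{both}
\end{gather}
The bracket in \eqref{loc} is at least $1-2^{-2\ve}\ge\ve$. Set $p_0=e^{E/\ve}$, where $E$ is a large absolute constant.

\smallskip
\noindent\textbf{Step 2: large primes.} We claim that $K(P)\le24$ if all primes in $P$ exceed $p_0$. If not, take a minimal such $P$ with $K(P)>24$, and choose $\psi,\theta$ with $T>24Y^s$. For each $p\in P$, \eqref{Tij} gives $T_{ij}/T\le(x_iy_j)^s\zeta^{|i-j|}$. The left side of \eqref{loc} is therefore at least $1$, so
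$$
(p\xi)^{1-s}\big(1-\min\{\xi,\tfrac12\}^{2\ve}\big)\ll1 .
$$
This first gives $p\xi\ll\ve^{-5/2}$, and so $\xi\le p^{-1/2}$ if $E$ is large. Then $\xi^{2\ve}\le e^{-E}\le\frac12$, and the same inequality gives $\xi\ll1/p$, with a constant independent of $E$.

Write $k_p$ for the index $k$ attached to $p$. By \eqref{both}, the pairs for which the exponents of $p$ in $v$ and in $w$ both differ from $k_p$ contribute $\ll p^{-1-2\ve}T$. By Chebyshev's estimate,
$$
\sum_{p>p_0}p^{-1-2\ve}\ll\frac{p_0^{-2\ve}}{\ve\log p_0}=\frac{e^{-2E}}E .
$$
We fix $E$ so large that at least $T/2$ remains when these pairs are discarded for all $p\in P$.

Let $N=\prod_{p\in P}p^{k_p}$, and write $v/N=v^+/v^-$ and $w/N=w^+/w^-$ in lowest terms. For a remaining pair, $v^+v^-$ and $w^+w^-$ are coprime. Thus $w/(v,w)=w^+v^-$ and $v/(v,w)=v^+w^-$, so that
\begin{equation}\label{edge}
w^+\le\frac1{\psi(v)v^-},\qquad v^+\le\frac1{\theta(w)w^-}.
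\end{equation}
Let $\alpha_{a,b}$ be the sum of $\varphi(v)\psi(v)/v$ over those $v$ with $v^+\in[2^a,2^{a+1})$ and $1/(\psi(v)v^-)\in[2^b,2^{b+1})$. Define $\beta_{c,d}$ in the same way for $w$ and $\theta$. Since $vv^-=Nv^+$,
$$
\alpha_{a,b}\le2^{-b}\sum_{2^a\le u<2^{a+1}}\ \sum_{v\mid Nu}\frac{\varphi(v)}{Nu}=2^{a-b},
$$
and likewise $\beta_{c,d}\le2^{c-d}$. By \eqref{edge}, only $c\le b$ and $a\le d$ occur. Writing $c=b-i$ and $d=a+j$, and using Cauchy--Schwarz, we find that
$$
\frac T2\le\sum_{c\le b,\ a\le d}\alpha_{a,b}\beta_{c,d}\le\sum_{i,j\ge0}2^{-(i+j)/2}\sum_{a,b}\sqrt{\alpha_{a,b}\,\beta_{b-i,a+j}}\le12\,Y^{1/2}.
$$
So $T\le\min\{Y,24Y^{1/2}\}\le24Y^s$, a contradiction.

\smallskip
\noindent\textbf{Step 3: small primes.} Let $R_p\ge1$ be the supremum of the left side of \eqref{loc} over all probability vectors $(x_i)$ and $(y_j)$. By \eqref{Tij} and Step 2, $K(P)\le24\prod_{p\le p_0}R_p$ for every $P$.

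For $p\le p_0$ we have $p^\ve\le e^E$, so the error term in \eqref{loc} is $O(\sqrt{\xi/p})$. In particular $R_p\le1+O(p^{-1/2})$. Suppose further that $u:=p\ve^2$ exceeds a large absolute constant $u_0$. If $\xi\ge u^{-1/2}$, then $\sqrt{\xi/p}\le\ve\xi u^{-1/4}$, and the right side of \eqref{loc} is at most $1$. If $\xi<u^{-1/2}$, the bracket in \eqref{loc} is at least $1-u^{-\ve}\gg\ve\log u$, because $\ve\log u\le E$. Maximising over $\xi$ gives $R_p\le1+O(1/(p\ve\log u))$.

Splitting into the ranges $2^j<p\ve^2\le2^{j+1}$ and using Chebyshev's estimate, we conclude that
\begin{align*}
\sum_{p\le p_0}\log R_p&\ll\sum_{p\le u_0\ve^{-2}}\frac1{\sqrt p}+\frac1\ve\sum_{p>u_0\ve^{-2}}\frac1{p\log(p\ve^2)}\\
&\ll\frac1{\ve\log(1/\ve)}+\frac1\ve\sum_{j\ge1}\frac1{j\,(j+\log(1/\ve))}=o(1/\ve).
\end{align*}
This proves \eqref{KP}.
\end{proof}

Lemma~\ref{LG} is a variant of Hilberdink's bound for GCD matrices \cite{Hi}.

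\begin{proof}[Proof of Lemma \ref{LG}]
Since $\varphi(db)\ge\varphi(d)\varphi(b)$, the sum in question is at most
$$
\sum_d\Big(\sum_b\frac{x_{db}}{\sqrt{\varphi(b)h(db)}}\Big)^2 .
$$
Split $(x_B)$ into dyadic ranges of $B$ and apply Minkowski's inequality. The series $\sum_ih(2^i)^{-1/2}e^{o(\sqrt i)}$ converges, so it suffices to show that, for sequences supported on $[1,X]$,
$$
\sum_d\Big(\sum_b\frac{x_{db}}{\sqrt{\varphi(b)}}\Big)^2\le\exp\big(o(\sqrt{\log X})\big)\sum_Bx_B^2\qquad(X\to\infty).
$$
Put $y=(\log X)^{1/3}$, $V=(\log X\log\log X)^{1/2}$ and $f(b)=\prod_{p\mid b,\,p>y}V/\log p$. By Cauchy--Schwarz, the left side is at most $\Sigma_1\Sigma_2\sum_Bx_B^2$, where
\begin{align*}
\Sigma_1&:=\sum_{b\le X}\frac{f(b)}{\varphi(b)}\le\prod_{p\le y}\Big(1+\frac4p\Big)\prod_{p>y}\Big(1+\frac{4V}{p\log p}\Big)\le\exp\Big(O\Big(\log\log y+\frac V{\log y}\Big)\Big),\\
\Sigma_2&:=\max_{B\le X}\sum_{b\mid B}\frac1{f(b)}\le(3\log X)^y\exp\Big(\frac{\log X}V\Big).
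\end{align*}
Both bounds are $\exp(o(\sqrt{\log X}))$.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

A \emph{block} is a finite set $\cS\subset\N$ together with values $\psi(q)>0$ and $\gamma_q\in\R$ for $q\in\cS$. Its \emph{mass} is $\sum_{q\in\cS}\varphi(q)\psi(q)/q$. Its \emph{measure} is that of the set of $x$ with $\|qx-\gamma_q\|<\psi(q)$ for some $q\in\cS$.

Suppose that we have blocks $\cS_n$ of mass at least $1$ and measure at most $2^{-n}$, with $\max\cS_n<\min\cS_{n+1}$. Put $\psi=0$ outside these blocks. Then \eqref{DS} holds, while $\mu(W(\psi,\bg))=0$ by the convergence Borel--Cantelli lemma. So our task is to construct such blocks with shifts of the required kind.

\subsection{The basic construction}

By a theorem of Rogers \cite[Chapter V]{HaRo}, a union of residue classes with given moduli has the least density when all the classes are zero; see \cite{HeRa} for real residues. The construction below exploits the failure of this principle for runs of consecutive classes.

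\begin{lemma}\label{chain}
Let $\delta>0$ and let $z$ be sufficiently large. Put $N=\prod_{p\le z}p$ and $\Lambda=\sum_{p\le z}1/p$. There is a block contained in $[Nz^{-2\Lambda},N]$, of measure at most $\delta$ and mass $\gg_\delta\sqrt\Lambda$, whose shifts are rationals with denominators at most $2z^{2\Lambda}$.
\end{lemma}

\begin{proof}
Let $X$ be a sum of independent Bernoulli variables with means $1/p$, for $p\le z$. It has mean $\Lambda$ and variance $\sigma^2=\Lambda+O(1)$. Put $k=\lceil\Lambda+\sigma/\sqrt\delta\rceil$. By Chebyshev's inequality and the central limit theorem,
$$
\mathbb P(X\ge k)\le\delta,\qquad\mathbb P(k+\sigma\le X\le k+2\sigma)\gg_\delta1 .
$$

Let $\mathcal C$ be the set of $n$ modulo $N$ for which there are primes $p_1<\dots<p_k\le z$ with $n\equiv j\pmod{p_j}$ for $1\le j\le k$. To compute its density, go through the primes $p\le z$ in increasing order, with a counter $j$ that starts at $1$. Whenever $n\equiv j\pmod p$, record a success and increase $j$ by one. If $p_1,\dots,p_k$ are as above, then by induction the $j$th success occurs no later than $p_j$. So $n\in\mathcal C$ exactly when there are at least $k$ successes. For uniformly random $n$, a success at $p$ has probability $1/p$, whatever has happened before. Thus $\mathcal C$ has density $\mathbb P(X\ge k)\le\delta$.

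Now take any $v\mid N$ with $k+\sigma\le\ell:=\omega(v)\le k+2\sigma$. For large $z$ we have $v\le z^{2\Lambda}$. Let $p_1<\dots<p_\ell$ be the prime factors of $v$, and choose an integer $a_v$ with $a_v\equiv j\pmod{p_j}$ for all $j\le\ell$. If $n\equiv a_v-i\pmod v$ with $0\le i\le\ell-k$, then $n\equiv j\pmod{p_{i+j}}$ for $1\le j\le k$. Hence $\mathcal C$ contains $\ell-k+1$ consecutive classes modulo $v$. For each such $v$ define
$$
q=\frac Nv,\qquad\psi(q)=\frac{\ell-k+1}{2v},\qquad\gamma_q=\frac{2a_v+1-\ell+k}{2v}.
$$
If $\|qx-\gamma_q\|<\psi(q)$, then $Nx$ lies strictly between $a_v-\ell+k$ and $a_v+1$ modulo $v$, and so $\lfloor Nx\rfloor\in\mathcal C$. The block therefore has measure at most $\delta$.

Finally, $\varphi(N/v)/N$ is the probability that $(n,N)=v$, and $\omega((n,N))$ is distributed as $X$. So the mass is
\[
\sum_v\frac{\varphi(N/v)}N\cdot\frac{\omega(v)-k+1}2\ge\frac\sigma2\,\mathbb P(k+\sigma\le X\le k+2\sigma)\gg_\delta\sqrt\Lambda.\qedhere
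\]
\end{proof}

\subsection{Changing the shifts}

The next lemma trades a constant factor of mass for freedom in the choice of shifts. Primes selected by the position of $p\gamma$ modulo $1$ are also used in the examples of Hesseling and Ram\'irez \cite{HeRa}.

\begin{lemma}\label{change}
Let $\cS_0$ be a block with values $\psi_0(u)$ and shifts $\alpha_u$. Let $\cP$ be a finite set of primes exceeding $\max\{4,\max\cS_0\}$, with $\frac14\le\sum_{p\in\cP}1/p\le\frac12$. Put $M=\prod_{p\in\cP}p$. For $u\in\cS_0$ and $p\in\cP$ let
$$
q=\frac{uM}p,\qquad\psi(q)=\frac{\psi_0(u)}{2p},
$$
and let $\gamma_q$ be any real number with
\begin{equation}\label{aim}
\|p\gamma_q-\alpha_u\|\le\psi_0(u)/2 .
\end{equation}
This defines a block with all elements at least $\min\cP$. Its measure is at most that of $\cS_0$, and its mass is at least $\frac1{16}$ of that of $\cS_0$.
\end{lemma}

\begin{proof}
The integers $q$ are distinct, since no prime of $\cP$ divides an element of $\cS_0$. They are at least $\min\cP$, since $\cP$ has at least two elements. If $\|qx-\gamma_q\|<\psi(q)$, then multiplying by $p$ and using \eqref{aim} gives $\|u(Mx)-\alpha_u\|<\psi_0(u)$. The map $x\mapsto Mx$ preserves $\mu$, so the measure does not increase. Lastly, $\varphi(q)/q\ge(1-\sum_{p\in\cP}1/p)\varphi(u)/u\ge\varphi(u)/(2u)$. Summing over $u$ and $p$ gives the claim about the mass.
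\end{proof}

Every set of primes with divergent reciprocal sum contains sets $\cP$ of this kind with $\min\cP$ arbitrarily large. To satisfy \eqref{aim} inside $\Gamma$ we use a form of Glasner's theorem \cite{Gl} for primes, in the manner of Alon and Peres \cite{AP}.

\begin{lemma}\label{glasner}
Let $\Gamma\subset\R$ be infinite modulo $1$ and let $0<\eta<\frac12$. The primes $p$ for which $p\Gamma+\Z$ meets every closed interval of length $2\eta$ have divergent reciprocal sum.
\end{lemma}

\begin{proof}
For real $\theta$, the average of $e^{2\pi ip\theta}$ over $p\le X$ tends to a limit $m(\theta)$ as $X\to\infty$. By Vinogradov's theorem, $m(\theta)=0$ for irrational $\theta$. By the prime number theorem for progressions, $|m(a/b)|\le1/\varphi(b)$ for a reduced fraction $a/b$. So for each $n$ there are only finitely many $\theta$ modulo $1$ with $|m(\theta)|>1/n$.

Given $n$ and $R$, we can therefore choose $\theta_1,\dots,\theta_n\in\Gamma$ one at a time so that $|m(k(\theta_j-\theta_l))|\le1/n$ for $j\ne l$ and $1\le k\le R$. For these $k$, the limiting average of $|n^{-1}\sum_je^{2\pi ikp\theta_j}|^2$ over the primes is at most $2/n$. By the Erd\H os--Tur\'an inequality, the discrepancy of $p\theta_1,\dots,p\theta_n$ has average $O(1/R+R/\sqrt n)$ over $p\le X$, for large $X$. Choose $R$, and then $n$, to make this less than $\eta/2$. For all large $X$, at least half of the primes $p\le X$ then give discrepancy at most $\eta$. These primes have the required property.
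\end{proof}

\subsection{Completing the proofs}

For each $n$, Lemma~\ref{chain} provides a block $\cS_0$ of measure at most $2^{-n}$ and mass at least $16$. We keep the notation of Lemma~\ref{change} for this block, and fix $0<\eta<\frac12$ with $\eta\le\frac12\min_u\psi_0(u)$. Except in Theorem~\ref{T3}(c), the block $\cS_n$ will be obtained from $\cS_0$ by Lemma~\ref{change}, with $\min\cP>\max\cS_{n-1}$.

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $\Gamma$ is finite modulo $1$. Then \eqref{DS} persists on restricting to those $q$ for which $\gamma_q$ lies in one suitable class modulo $1$, and Theorem W gives (ii). If moreover $\Gamma\subset\Q$, the denominators are bounded, and Theorem~\ref{T1} gives (ii) together with the coprimality condition.

Suppose that $\Gamma$ is infinite modulo $1$. Choose $\cP$ among the primes of Lemma~\ref{glasner}. Then \eqref{aim} can be satisfied with $\gamma_q\in\Gamma$, and we obtain the required blocks $\cS_n$. Outside the blocks, choose $\gamma_q\in\Gamma$ arbitrarily.
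\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) Choose $\gamma_q$ with $p\gamma_q\equiv\alpha_u\pmod1$ and $|\gamma_q-\beta_q|\le1/(2p)=\psi(q)/\psi_0(u)$. This is at most $Z(q)\psi(q)$ when $\min\cP$ is large. Outside the blocks put $\gamma_q=\beta_q$.

\smallskip
(b) Choose a fraction $A/B$ in the open interval $J_n$ between $\beta+\frac1{n+1}$ and $\beta+\frac1n$. Put $U=\max\cS_0$, $R=4U$ and $\eta'=\eta/(U+1)$. For $u\in\cS_0$, let $c_u\in[u,u+1)$ be congruent to $A/B-\alpha_u$ modulo $1$.

The primes $p\equiv1\pmod B$ in $\bigcup_j[R^j,(1+\eta')R^j]$ have divergent reciprocal sum, by the prime number theorem for progressions. Choose $\cP$ among them. For $q=uM/p$ with $p$ in the $j$th interval, put
$$
\gamma_q=\frac AB-\frac{c_u}{R^j}.
$$
Then $\|p\gamma_q-\alpha_u\|\le c_u\eta'\le\eta$, so \eqref{aim} holds. Also $\gamma_q\in J_n$ when $\min\cP$ is large.

The quantities $u/p$ and $c_u/R^j$ are ordered in the same way. Indeed, as $R=4U$, a larger $j$ makes both smaller, whatever the values of $u$. For equal $j$, a smaller $u$ makes both smaller, because $(1+\eta')u<u+1$. For equal $j$ and $u$, the shifts coincide. So $\gamma_q$ is non-increasing on $\cS_n$, and hence on $\bigcup_n\cS_n$. Extend it to a non-increasing sequence on $\N$. Its limit is $\beta$.

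\smallskip
(c) Use the blocks of Lemma~\ref{chain} directly, with $\delta=2^{-n}$, and put $\gamma_q=0$ outside them. For large $z$ their shifts satisfy $\Log\Log B_q\le2\Lambda$. Each block therefore contributes $\gg_n\sqrt\Lambda/g(2\Lambda)$ to the series in (c). Both this quantity and $Nz^{-2\Lambda}$ tend to infinity with $z$, so it suffices to let $z=z_n$ increase rapidly.
\end{proof}

\end{document}
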